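\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CARD}{{\rm CARD}}
\newcommand{\REG}{{\rm REG}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\ow}{\triangleleft}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{theorem1}{Theorem 1}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[Supercompactness and the continuum function]{On supercompactness and the continuum function: a proof by one product forcing}
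\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of a theorem of Cody and Magidor. Assume $\GCH$, let $F$ be an Easton function on the regular cardinals in $[\kappa,\lambda]$, where $\lambda$ is regular, and let $j:V\to M$ have critical point $\kappa$, with $M^\lambda\subseteq M$ and $j(\kappa)>F(\lambda)$. Then $F$ can be realized as the continuum function on its domain while cofinalities and the $\lambda$-supercompactness of $\kappa$ are preserved. We force with a product of two ground model posets. The first realizes $F$, and the second supplies at once all the remaining genericity needed over $M$. The argument needs no preliminary fast function extension, no diagonal construction of generic filters, and no factoring of a lifted embedding. Woodin's surgery is reduced to one density argument.
\end{abstract}

\maketitle

\section{Introduction}

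By Easton's theorem \cite{Easton}, monotonicity and K\"onig's inequality are the only laws that $\ZFC$ imposes on the values of $2^\gamma$ at regular cardinals $\gamma$. A large cardinal imposes more. If $j:V\to M$ witnesses that $\kappa$ is $\lambda$-supercompact, then $M$ contains all subsets of $\lambda$, and so $j(\kappa)>2^\lambda$. One may ask whether this is the only obstruction on the interval $[\kappa,\lambda]$.

\begin{question}\label{questionintro}
Assume $\GCH$. Is a sufficiently large value of $j(\kappa)$ all that one needs in order to force a prescribed continuum function on $[\kappa,\lambda]$ and keep $\kappa$ $\lambda$-supercompact?
\end{question}

Woodin treated the case $\lambda=\kappa$, obtaining a measurable $\kappa$ with $2^\kappa=\kappa^{++}$ (see \cite[Section 25]{Handbook}). He used an extra forcing to produce a generic filter over the target model, and then altered that filter by ``surgery'' so that the embedding lifts. For $\lambda>\kappa$, Cody \cite{Cody} used this method to raise $2^\kappa$, and Friedman and Honzik \cite{FH} used generalized Sacks forcing to raise $2^\lambda$ alone. Cody and Magidor \cite{CM} then answered Question \ref{questionintro} for all regular $\lambda>\kappa$. The purpose of this article is to give a simpler proof of their theorem. The proof also covers $\lambda=\kappa$.

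\begin{theorem}[Cody--Magidor]\label{maintheorem}
Assume $\GCH$. Let $\kappa\leq\lambda$ be regular, and let $F:[\kappa,\lambda]\cap\REG\to\CARD$ be nondecreasing, with $\cf(F(\gamma))>\gamma$ for all $\gamma\in\dom(F)$. Let $j:V\to M$ be elementary with critical point $\kappa$, $M^\lambda\subseteq M$ and $j(\kappa)>F(\lambda)$. Then in some cofinality-preserving forcing extension, $\kappa$ is $\lambda$-supercompact and $2^\gamma=F(\gamma)$ for all $\gamma\in\dom(F)$.
\end{theorem}

The proof in \cite{CM} lifts $j$ four times. The first two lifts, through a fast function forcing and an Easton iteration, use generic filters built by diagonalization. The third is through the Easton product $\Q$ that realizes $F$. Here the lifted embedding is factored through an ultrapower map $j_0$, and the extra forcing is $j_0(\Q)$. As this poset is defined only after $\Q$ has been forced, an intermediate model and a quotient of $\Q$ are needed to see that it does no harm. The surgery is justified by a counting lemma and a family of automorphisms. The fourth lift is through $j_0(\Q)$. The later work of Cody, Friedman and Honzik \cite{CFH} treats the Easton product in the same way.

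We force instead with a product $\A\times\R$ defined in $V$. The poset $\A$ is an iteration whose conditions choose their own stages, and one factor lemma serves both to show that it preserves cofinalities and to analyze $j(\A)$. Below a suitable condition, $j(\A)$ is a projection of $\A\times\T$, where $\T$ is a highly closed poset of terms. The main point is to take for $\R$ the part of $\T$ lying in the hull of $\ran(j)\cup\{j"\lambda,F\}$. This hull is closed under $\lambda$-sequences, so $\R$ is ${\leq}\lambda$-closed in $V$. A generic filter for $\A\times\R$ then yields an $M$-generic filter for the whole of $j(\A)$. The surgery is carried out with one master condition for each antichain, and no lift through $\R$ is required.

Several ingredients are borrowed. The extra forcing and the surgery are Woodin's ideas. The definition of $\A$ merges Woodin's fast function forcing with the generic choice of posets in Hamkins' lottery preparation; see \cite{Lottery} for both. Term forcing is due to Laver, and was used with extender embeddings by Gitik and Shelah \cite{GS} and by Cummings \cite{Cummings}. Partial master conditions go back to Magidor \cite{Magidor} and also occur in \cite{CM}. Covering the support of an antichain by the image of a small set is the first step in the key lemma of \cite{CM}, and our density argument is close to the second proof in Golshani's account \cite{Golshani} of surgery for Cohen forcing at $\kappa$. For $\lambda=\kappa$, and under further hypotheses, Ben Shalom \cite{BenShalom} and Gitik and Keshet \cite{GK} avoid the extra forcing altogether by longer combinatorial constructions.

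Section \ref{sectionlast} records a consequence of the product form of the extension and recalls the problem for singular $\lambda$.

\section{Preliminaries}

\subsection{Background material}

We write $q\leq p$ when $q$ is stronger than $p$, and we allow preorders. A poset is ${\leq}\delta$-closed if its decreasing sequences of length at most $\delta$ have lower bounds. The embedding $j$ is a definable class of $V$. We use the following textbook facts, in which $\delta$ and $\lambda$ are infinite cardinals.

\begin{enumerate}
\item[(F1)] If $G\times K$ is generic for the product of a $\delta^+$-c.c.\ poset and a ${\leq}\delta$-closed poset, then every $\delta$-sequence of ordinals in $V[G][K]$ lies in $V[G]$ \cite[Lemma 15.19]{Jech}.
\item[(F2)] If $M^\lambda\subseteq M$, $\P\in M$ is $\lambda^+$-c.c.\ in $V$, and $G\subseteq\P$ is $V$-generic, then $M[G]$ is closed under $\lambda$-sequences in $V[G]$. An inner model of $\ZFC$ is closed under $\lambda$-sequences once it contains all $\lambda$-sequences of ordinals \cite[Section 8]{Handbook}.
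\item[(F3)] If $G\subseteq\P$ is $V$-generic, $G^*\subseteq j(\P)$ is $M$-generic and $j"G\subseteq G^*$, then $j:V\to M$ lifts to $j:V[G]\to M[G^*]$ \cite[Proposition 9.1]{Handbook}.
\item[(F4)] If $2^\lambda=\lambda^+$, then in any list of $\lambda^{++}$ functions of size at most $\lambda$, with values in a fixed set of size at most $\lambda^+$, two agree on their common domain \cite[Lemma VII.6.10]{Kunen}.
\item[(F5)] A \emph{projection} is a map $\pi$ between posets that preserves the order and the weakest condition, and such that whenever $u\leq\pi(x)$ there is $x'\leq x$ with $\pi(x')\leq u$. The image of a generic filter under a projection generates a generic filter. Every generic filter on the target arises in this way in some further extension \cite[Section 5]{Handbook}.
\end{enumerate}

\subsection{A hull for supercompactness with tallness}

Assume the hypotheses of Theorem \ref{maintheorem}, and put
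\[
\theta=F(\lambda),\qquad I=P_\kappa\lambda\times V_\kappa,\qquad s=(j"\lambda,F).
\]
Then $|I|=\lambda$ and $s\in j(I)$. By \L o\'s's theorem,
\[
Y=\{j(h)(s)\mid h:I\to V\}
\]
is an elementary submodel of $M$. It includes $\ran(j)$ and contains $s$, and hence also $F$, $\kappa$, $\lambda$ and $\theta$. The next lemma is the usual passage to an extender ultrapower.

\begin{lemma}\label{lemmahull}
The embedding $j$ can be chosen so that the following hold.
\begin{enumerate}
\item $Y^\lambda\subseteq Y$.
\item Every element of $M$ belongs to some $y\in Y$ with $|y|^M\leq\theta$.
\item If $B\in M$ and $|B|^M\leq j(\lambda)$, then $B\subseteq j(b)$ for some $b$ with $|b|\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds for every $j$, because $\langle j(h_i)(s)\mid i<\lambda\rangle$ is definable in $M$ from $j(\langle h_i\mid i<\lambda\rangle)$ and $s$, using the increasing enumeration of $j"\lambda$.

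For (2), let $Y'$ consist of all $f(\alpha)$, where $f\in Y$ is a function on $\theta$ and $\alpha<\theta$. Finite tuples from $\theta$ are coded by ordinals below $\theta$, so the Tarski--Vaught test gives $Y\cup\theta\subseteq Y'\prec M$. Since $\theta^\lambda=\theta$ in $M$, there is in $Y$ an enumeration $\langle c_\xi\mid\xi<\theta\rangle$ of all functions from $\lambda$ to $\theta$. Any sequence $\langle f_i(\alpha_i)\mid i<\lambda\rangle$ from $Y'$ is a value of the function $\xi\mapsto\langle f_i(c_\xi(i))\mid i<\lambda\rangle$, which is in $Y$ by (1). Thus $Y'$ is closed under $\lambda$-sequences. Replace $M$ by the transitive collapse of $Y'$, and compose $j$ with the collapsing map. That map fixes $F$ and all ordinals up to and including $\theta$, and it carries $j"\lambda$ and $Y$ to their counterparts for the new embedding. So the hypotheses of Theorem \ref{maintheorem} persist, and (2) now holds with $y=\ran(f)$.

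For (3), take $y$ as in (2) with $B\in y$. The union of the members of $y$ of $M$-size at most $j(\lambda)$ lies in $Y$ and has $M$-size at most $j(\lambda)$. It therefore equals $j(h)(s)$ for some $h$ whose values have size at most $\lambda$. Let $b=\bigcup\ran(h)$.
\end{proof}

\subsection{Easton products and their terms}

Let $\gamma$ be inaccessible. An \emph{Easton function at $\gamma$} is a nondecreasing $e:[\gamma,\nu]\cap\REG\to\CARD$, where $\nu\geq\gamma$ is regular, with $\cf(e(\delta))>\delta$ for all $\delta\in\dom(e)$. Let
\[
Z_e=\{(\delta,\alpha,\xi)\mid\delta\in\dom(e),\ \alpha<\delta,\ \xi<e(\delta)\}.
\]
The Easton product $\Q^e$ consists of the partial functions $q$ from $Z_e$ to $2$ such that, for each $\delta\in\dom(e)$, fewer than $\delta$ points of $\dom(q)$ have first coordinate at most $\delta$. It is ordered by reverse inclusion. The union of fewer than $\gamma$ pairwise compatible conditions is a condition.

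\begin{lemma}[Easton \cite{Easton}]\label{lemmaeaston}
If $\gamma$, $e$ and $\nu$ are as above and $\GCH$ holds at all cardinals $\geq\gamma$, then $\Q^e$ is $\nu^+$-c.c., preserves cofinalities, and forces $2^\delta=e(\delta)$ for all $\delta\in\dom(e)$.
\end{lemma}

The usual proof \cite[Theorem 15.18]{Jech} applies, since it uses $\GCH$ only through the equations $\delta^{<\delta}=\delta$ and $e(\delta)^\delta=e(\delta)$ for $\delta\in\dom(e)$. In particular, if $V\models\GCH$, then Lemma \ref{lemmaeaston} applies to $e$ after any forcing $\P$ of size at most $\gamma$ that keeps $\gamma$ inaccessible.

For such a $\P$, a \emph{$\P$-term for $\Q^e$} is a set $\tau\subseteq Z_e\times 2\times\P$ whose value
\[
\tau_G=\{(z,i)\mid (z,i,p)\in\tau\text{ for some }p\in G\}
\]
is forced to be a condition in the $\Q^e$ of $V[G]$. We treat terms as names. Every name for a condition is equivalent to a term, and the value of a union of terms is the union of their values.

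\section{Proof of the main theorem}

We begin with the iteration and two lemmas about it. Assume $\GCH$ throughout.

By recursion on inaccessible $\gamma$ we define a poset $\P_\gamma\subseteq V_\gamma$, and we call $\gamma$ \emph{good} if it remains inaccessible after forcing with $\P_\gamma$. A \emph{condition} is a function $p$, with values $p(\beta)=(e^p_\beta,\tau^p_\beta)$, such that:
\begin{enumerate}
\item[(i)] $\dom(p)$ is a set of good cardinals, and $\dom(p)\cap\mu$ is bounded in $\mu$ for every inaccessible $\mu$;
\item[(ii)] the \emph{label} $e^p_\beta$ is an Easton function at $\beta$ whose values are smaller than every element of $\dom(p)$ above $\beta$;
\item[(iii)] $\tau^p_\beta$ is a $\P_\beta$-term for $\Q^{e^p_\beta}$.
\end{enumerate}
Let $\P_\gamma$ be the set of conditions in $V_\gamma$. By (i) and (ii), $p\restrict\beta\in\P_\beta$ for all $\beta\in\dom(p)$. Put $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and, for all $\beta\in\dom(p)$,
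\[
e^q_\beta=e^p_\beta\qquad\text{and}\qquad q\restrict\beta\Vdash_{\P_\beta}\tau^q_\beta\leq\tau^p_\beta.
\]
Write $q\leq^*p$ if moreover each $\tau^q_\beta$ includes $\tau^p_\beta$ as a set of triples. If $\gamma$ is good and $e$ is an Easton function at $\gamma$, let $\P^e_\gamma$ be the set of conditions whose domain has largest element $\gamma$, with label $e$. Thus $\P^e_\gamma$ is the two-step iteration $\P_\gamma*\dot\Q^e$.

Let $\B$ be either $\P_\gamma$ or $\P_\gamma^e$, and let $\delta<\gamma$ be an infinite cardinal. Split each condition $q$ into $q_{\leq\delta}=q\restrict(\delta+1)$ and the remainder $q_{>\delta}$. Say that $p\in\B$ is \emph{sealed at $\delta$} if $\sup\dom(q_{\leq\delta})=\sup\dom(p_{\leq\delta})$ for all $q\leq p$ in $\B$. For such a $p$, define
\begin{align*}
\LL&=\{q_{\leq\delta}\mid q\in\B,\ q\leq p\},&&\text{ordered by }\leq,\\
\T&=\{t\in\B\mid t\leq^*p,\ t_{\leq\delta}=p_{\leq\delta}\},&&\text{ordered by }\leq^*.
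\end{align*}

\begin{lemma}[Factor Lemma]\label{lemmafactor}
Let $p\in\B$ be sealed at $\delta$, and let $\beta=\sup\dom(p_{\leq\delta})$.
\begin{enumerate}
\item If $\beta\in\dom(p)$, then $\LL$ is $\P_\beta^{e^p_\beta}$ below $p_{\leq\delta}$. If $\beta\notin\dom(p)$ and $\delta$ is regular, then $|\LL|\leq\delta$.
\item $\T$ is ${\leq}\rho$-closed, where $\rho=\max(\delta,|\LL|)$.
\item The map $(a,t)\mapsto a\cup t_{>\delta}$ is a projection from $\LL\times\T$ to $\B$ below $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case of (1) is immediate from the definitions. If $\beta\notin\dom(p)$, then either $\beta=0$ and $\LL$ is trivial, or $\beta$ is a limit point of $\dom(p)$. In the latter case $\beta$ is singular by (i), and $\LL\subseteq V_{\beta+1}$ by (ii). So $|\LL|\leq\beta^+\leq\delta$ when $\delta$ is regular. In all cases, by (ii),
\begin{equation}\tag{$*$}
\LL\in V_\mu\text{ whenever $\mu=\gamma$, or $\mu\in\dom(q_{>\delta})$ for some $q\leq p$.}
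\end{equation}

For (2), given a decreasing sequence in $\T$ of length at most $\rho$, take the union of the domains, keep the labels, and take the union of the terms at each point. By $(*)$, $\gamma$ and all points at which anything changes are larger than $\rho$. Hence (i) and (iii) are preserved, and we obtain a lower bound in $\T$.

For (3), $a\cup t_{>\delta}$ is in $\B$ by $(*)$. The map preserves order and sends $(p_{\leq\delta},p)$ to $p$. Suppose $u\leq a\cup t_{>\delta}$. For $\mu\in\dom(u_{>\delta})$, reading $\tau^t_\mu$ as $\emptyset$ if $\mu\notin\dom(t)$, choose a term $\sigma_\mu$ that names
\[
\text{``$\tau^u_\mu$ if $\tau^u_\mu\leq\tau^t_\mu$, and $\tau^t_\mu$ otherwise.''}
\]
Adding the triples of $\tau^t_\mu$ to $\sigma_\mu$ does not change its value, so we may assume $\sigma_\mu\supseteq\tau^t_\mu$. Let $t'$ be $p_{\leq\delta}\cup u_{>\delta}$ with the terms above $\delta$ replaced by the $\sigma_\mu$. Then $(u_{\leq\delta},t')\leq(a,t)$ in $\LL\times\T$. Its image $v=u_{\leq\delta}\cup t'_{>\delta}$ satisfies $v\leq u$, by induction along $\dom(u)$: if $\mu>\delta$ and $v\restrict\mu\leq u\restrict\mu$, then $v\restrict\mu$ forces $\tau^u_\mu\leq\tau^t_\mu$, and hence forces $\sigma_\mu=\tau^u_\mu$.
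\end{proof}

\begin{lemma}\label{lemmacof}
If $\gamma$ is inaccessible, then $\gamma$ is good and $\P_\gamma$ preserves cofinalities.
\end{lemma}

\begin{proof}
Let $G\subseteq\P_\gamma$ be generic and let $\delta<\gamma$ be regular. If $p$ is not sealed at $\delta$, then the domain of some extension of $p$ has a point $\mu$ with $\sup\dom(p_{\leq\delta})<\mu\leq\delta$. Adding $\mu$ to $p$, with label $\{(\mu,\delta^+)\}$ and the empty term, gives a condition that is sealed at $\delta$ by (ii). So $G$ contains some $p$ sealed at $\delta$. By Lemma \ref{lemmafactor}, (F5) and (F1), every $\delta$-sequence of ordinals in $V[G]$ lies in the extension by the $\LL$-generic filter $\{q_{\leq\delta}\mid q\in G,\ q\leq p\}$. Since $|\LL|<\gamma$ and $\delta$ was arbitrary, $\gamma$ is good.

Suppose that a regular cardinal $\nu$ has cofinality $\delta<\nu$ in $V[G]$. A poset of size at most $\delta$ keeps $\nu$ regular. So $\delta<\gamma$, and the corresponding $\LL$ already makes $\nu$ singular. By Lemma \ref{lemmafactor}(1), $\LL$ must then be some $\P_\beta*\dot\Q^e$ below a condition, with $\beta\leq\delta$ good. But the first step has size at most $\delta$, and the second preserves cofinalities by Lemma \ref{lemmaeaston}. This is a contradiction.
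\end{proof}

We can now prove the theorem, which we restate in the terminology above.

\begin{theorem1}
Assume $\GCH$, let $F$ be an Easton function at $\kappa$ with largest argument $\lambda$, and let $j:V\to M$ have critical point $\kappa$, with $M^\lambda\subseteq M$ and $j(\kappa)>F(\lambda)$. Then in some cofinality-preserving forcing extension, $\kappa$ is $\lambda$-supercompact and $2^\gamma=F(\gamma)$ for all $\gamma\in\dom(F)$.
\end{theorem1}

\begin{proof}
Take $j$, $\theta$, $I$, $s$ and $Y$ as in Lemma \ref{lemmahull}, and let
\[
\A=\P^F_\kappa=\P_\kappa*\dot\Q^F.
\]
By Lemmas \ref{lemmaeaston} and \ref{lemmacof}, $\A$ is $\lambda^+$-c.c., preserves cofinalities, and forces $2^\gamma=F(\gamma)$ for all $\gamma\in\dom(F)$.

A $\P_\kappa$-term for $\Q^F$ has size at most $\lambda$, since each $p\in\P_\kappa$ occurs in fewer than $\lambda$ of its triples. So all these terms are in $M$. Moreover $V_{\kappa+1}\subseteq M$, and by (F2) the $\P_\kappa$-extensions of $V$ and $M$ compute the same $\Q^F$. Hence $\A$ is also the $\P_\kappa^F$ of $M$.

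\subsection{Defining the second factor}

Let $p_0\in j(\A)$ have domain $\{\kappa,j(\kappa)\}$, labels $F$ and $j(F)$, and empty terms. This is a condition because $j(\kappa)>\theta$, and it is sealed at $\theta$ by (ii). Apply Lemma \ref{lemmafactor} in $M$ to $p_0$ and $\theta$. The lower factor $\LL$ is $\A$. The upper factor $\T$ is ${\leq}\theta$-closed in $M$, and $\A\times\T$ projects to $j(\A)$ below $p_0$. As $\T$ is definable from $j(\A)$ and $F$, it belongs to $Y$. Define
\[
\R=\T\cap Y,\quad\text{ordered by }\leq^*.
\]

\begin{claim}\label{claimmild}
In $V$, $\R$ is ${\leq}\lambda$-closed and $\A\times\R$ is $\lambda^{++}$-c.c.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimmild}]
A decreasing sequence from $\R$ of length at most $\lambda$ belongs to $Y$. It has a lower bound in $\T$, and so by elementarity it has one in $\R$.

Code $a\in\A$ by the function that sends $0$ to $a\restrict\kappa$, and sends each $z\in Z_F$ occurring in $\tau^a_\kappa$ to $\{(i,p)\mid(z,i,p)\in\tau^a_\kappa\}$. The code has size at most $\lambda$, and its values lie in $V_{\kappa+1}$, a set of size at most $\lambda^+$. Suppose that the codes of $a$ and $a'$ agree on their common domain. Then $a\restrict\kappa=a'\restrict\kappa$, and $\tau^a_\kappa$ and $\tau^{a'}_\kappa$ are forced to be compatible functions. Replacing the last term of $a$ by $\tau^a_\kappa\cup\tau^{a'}_\kappa$ therefore gives a common $\leq^*$-extension, which we call $a\sqcup a'$.

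Given $(a,r)\in\A\times\R$, write $r=j(h)(s)$ with $h:I\to\A$. Code $(a,r)$ by the disjoint union of the code of $a$ and the codes of the $h(x)$, each tagged by its index $x\in I$. This is again a function of size at most $\lambda$. By (F4), among any $\lambda^{++}$ pairs there are two, $(a,r)$ and $(a',r')$, whose codes agree on their common domain. Then $a\sqcup a'$ exists, and so does $h''(x)=h(x)\sqcup h'(x)$ for every $x\in I$. The condition $r''=j(h'')(s)\in Y$ is a $\leq^*$-extension of $r$ and $r'$ that differs from them only at $j(\kappa)$. So $r''\in\R$, and $(a\sqcup a',r'')$ extends both pairs.
\end{proof}

Let $J\times K$ be $V$-generic for $\A\times\R$, write $J=G*H$, and put $W=V[J][K]$. By (F1),
\begin{equation}\tag{$\dagger$}
\text{$W$ and $V[J]$ have the same $\lambda$-sequences of ordinals.}
\end{equation}
So the regular cardinals up to and including $\lambda^+$ stay regular in $W$, and the larger ones do so by the chain condition. Thus $W$ has the same cofinalities as $V$, and by $(\dagger)$ it satisfies $2^\gamma=F(\gamma)$ for all $\gamma\in\dom(F)$. We work in $W$ and show that $\kappa$ is $\lambda$-supercompact there.

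\subsection{Obtaining an $M$-generic filter for $j(\A)$}

The filter $K$ takes care of all stages of $j(\A)$ above $\kappa$, including the last.

\begin{claim}\label{claimgeneric}
The upward closure $\bar K$ of $K$ in $\T$ is $M$-generic.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimgeneric}]
Let $D\in M$ be dense open in $\T$, and take $y\in Y$ with $D\in y$ and $|y|^M\leq\theta$. Let $D'$ be the intersection of all dense open subsets of $\T$ that belong to $y$. Then $D'\in Y$, and $D'$ is dense because $\T$ is ${\leq}\theta$-closed in $M$. By elementarity $D'\cap Y$ is dense in $\R$. So $K$ meets $D'\subseteq D$.
\end{proof}

Since $J$ is generic over $V[K]\supseteq M[\bar K]$, the filter $J\times\bar K$ is $M$-generic for $\A\times\T$. It projects to an $M$-generic filter $G^**g$ for $j(\A)=j(\P_\kappa)*j(\dot\Q^F)$. The formula for the projection shows that $J\subseteq G^*$, and hence $j"G=G\subseteq G^*$. So $j$ lifts to
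\[
j:V[G]\to N=M[G^*],
\]
and $g$ is $N$-generic for $j(\Q)$, where $\Q$ is the $\Q^F$ of $V[G]$. Also $J=G^*\cap\A\in N$, so $M[J]\subseteq N$. By $(\dagger)$ and (F2), $N$ is closed under $\lambda$-sequences in $W$.

\subsection{Overwriting the last coordinate}

For functions $u$ and $v$, let $u\ow v$ be the function on $\dom(u)\cup\dom(v)$ that agrees with $v$ on $\dom(v)$ and with $u$ elsewhere. Put
\[
d=\bigcup g,\qquad m=\bigcup j"H,\qquad H^*=\{r\in j(\Q)\mid r\subseteq d\ow m\}.
\]
Then $H^*$ is a filter on $j(\Q)$ and $j"H\subseteq H^*$.

\begin{claim}\label{claimsurgery}
$H^*$ is $N$-generic.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimsurgery}]
Let $C\in N$ be a maximal antichain of $j(\Q)$. By the chain condition, $\bigcup_{r\in C}\dom(r)$ has size at most $j(\lambda)$ in $N$. As $|j(\P_\kappa)|^M\leq j(\lambda)$, this set is covered by a set in $M$ of $M$-size at most $j(\lambda)$. So Lemma \ref{lemmahull}(3) gives $b\in V$ with $|b|\leq\lambda$ such that $\dom(r)\subseteq j(b)$ for all $r\in C$.

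Let $m_b=m\restrict j(b)$. Since $j(q)\restrict j(b)=j(q\restrict b)$, we have
\[
m_b=\bigcup\{j(q)\mid q\in H,\ \dom(q)\subseteq b\}.
\]
At most $\lambda$ conditions of $\Q$ have domain contained in $b$, because $\lambda^{<\lambda}=\lambda$ in $V[G]$. As $N$ is closed under $\lambda$-sequences and $\lambda<j(\kappa)$, it follows that $m_b$ is a condition in $j(\Q)$. In particular, $N$ contains the set
\[
E=\{p\in j(\Q)\mid r\subseteq p\ow m_b\text{ for some }r\in C\}.
\]
This set is dense. Indeed, given $p$, choose $r\in C$ compatible with the condition $p\ow m_b$, and add to $p$ the part of $r$ outside $\dom(m_b)$.

Hence there are $p\in g$ and $r\in C$ with $r\subseteq p\ow m_b\subseteq d\ow m_b$. The functions $d\ow m_b$ and $d\ow m$ have the same restriction to $j(b)\supseteq\dom(r)$, so $r\in H^*$.
\end{proof}

\subsection{Deriving the measure}

By (F3), $j$ lifts in $W$ to $j:V[J]\to N[H^*]$. Let
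\[
U=\{X\in V[J]\mid X\subseteq P_\kappa\lambda\text{ and }j"\lambda\in j(X)\}.
\]
Then $U\in W$, and $U$ is a fine ultrafilter on the subsets of $P_\kappa\lambda$ in $V[J]$. It is $\kappa$-complete and normal with respect to sequences and functions in $V[J]$. Since $\Q$ is ${<}\kappa$-closed in $V[G]$, we have $|P_\kappa\lambda|=\lambda$ in $V[J]$. So by $(\dagger)$, $W$ has no new elements or subsets of $P_\kappa\lambda$, no new sequences of fewer than $\kappa$ such subsets, and no new functions from $P_\kappa\lambda$ to $\lambda$. Therefore $U$ is a normal fine measure on $P_\kappa\lambda$ in $W$.
\end{proof}

\section{A corollary and a question}\label{sectionlast}

The poset $\A$ depends only on $\kappa$ and $F$; the embedding enters only through $\R$. As the two form a product, the extra forcing may be done first.

\begin{corollary}
Under the hypotheses of Theorem \ref{maintheorem}, there is a forcing extension $V'$ with no new $\lambda$-sequences of ordinals such that every $\A$-generic extension of $V'$ satisfies the conclusion of Theorem \ref{maintheorem}.
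\end{corollary}

Indeed, take $V'=V[K]$. If $J$ is $V'$-generic for $\A$, then $J\times K$ is $V$-generic for $\A\times\R$, and the proof above applies.

Claim \ref{claimsurgery} relies on the regularity of $\lambda$ in two places: the $\lambda^+$-c.c.\ of $\Q$, and the equation $\lambda^{<\lambda}=\lambda$. Our argument therefore does not settle the following question from \cite{CM}.

\begin{question}[Cody--Magidor]
Does Theorem \ref{maintheorem} hold for singular $\lambda$ with $\cf(\lambda)\geq\kappa$, if the requirement $j(\kappa)>F(\lambda)$ is replaced by $j(\kappa)>(\sup\ran(F))^+$?
\end{question}

\end{document}
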